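\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Te}{T_{\mathrm e}}
\newcommand{\To}{T_{\mathrm o}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{$\F$-statistic for white-dwarf binaries in LISA\\ from a network of long-wavelength detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the long-wavelength limit (LWL), the $\F$-statistic detects and localizes white-dwarf binaries in LISA data, but misestimates their amplitude parameters at high frequency. We show that LWL detectors suffice for the amplitude parameters too, provided they are placed along the arms rather than at the centre of the constellation. With $N$ detectors per arm, the relative error of every template is at most $5.6\sqrt{\chi}\,(\pi fL/c)^{2N}/(2N)!$, where $L$ is the longest arm and $\chi$ is the condition number of the link noise. The bound holds up to $f=c/4L\approx30$\,mHz for every sky position, polarization and observing schedule, and allows slightly unequal arms. It controls the loss of signal-to-noise ratio and the errors in both Doppler and amplitude parameters. For equal arms and the $A$ and $E$ channels, three detectors at the arm midpoints give an error of $(2\pi fL/c)^2/48$ to leading order, and less than $1.1\%$ up to $10$\,mHz. We also prove that second-order accuracy requires three sites, and that order $2N$ requires at least $4N/3$.
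\end{abstract}

\section{Introduction}

Galactic white-dwarf (WD) binaries will be the most numerous sources seen by LISA. Their gravitational waves (GWs) are nearly monochromatic, so they can be searched for with the $\F$-statistic \cite{jks,cs} used for spinning neutron stars. Codes written for that purpose treat each detector as a point with a frequency-independent response tensor, which is the long-wavelength limit (LWL). LISA is not a point: the parameter $u=2\pi fL/c$ is of order one for the WD binaries of highest frequency, and the data are combined by time-delay interferometry (TDI).

Prix and Whelan \cite{pw} applied an LWL code to the first Mock LISA Data Challenge (MLDC). They recovered frequencies and sky positions well even at $u\approx1.1$, but the four amplitude parameters were wrong by up to a hundred standard deviations. They concluded that these parameters seem to call for a more accurate response model. Vecchio and Wickham \cite{vw} had earlier found, in Monte Carlo studies, that LWL templates are adequate for detection up to about the same $u$.

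Later work supported this conclusion. Whelan, Prix and Khurana \cite{wpk08,wpk10} showed that a scalar recalibration of the data removes the largest amplitude error but leaves a systematic deficit. In the second MLDC their recalibrated LWL search found 68 sources between 10 and 15\,mHz, against 133 with the frequency-dependent tensor of the rigid adiabatic approximation \cite{rcp}. The $\F$-statistic for the full response is known \cite{ktv}, and current codes evaluate that response directly \cite{cornish}. Expansions in $u$ have also been studied \cite{rrw,mc}, as has a separation of the arm response of ground-based detectors into sky-dependent scalars and sky-independent operators \cite{rift}. Error estimates for such approximations face a specific obstacle, noted in \cite{rrw}: for one interferometer, the relative error diverges where the signal vanishes.

Here we show that the LWL is sufficient for all seven parameters of a WD binary. It is the common \emph{position} of the virtual detectors that has to be given up. We replace each arm by $N$ one-arm LWL detectors, or ``bars'', at the nodes of a Gauss rule. The line integral for the arm response \cite{ew,rrw}, its expression about the arm midpoint \cite{mb} and the quadrature rule are all standard. To our knowledge the following results are new:
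\begin{itemize}
\item a bound on the \emph{relative} template error that decreases factorially in $N$ and excludes no direction or polarization (Theorem~\ref{t:gauss});
\item a sharper bound for three bars, with the optimal leading constant for that network (Theorem~\ref{t:three});
\item lower bounds on the number of sites in any LWL network (Theorem~\ref{t:lower}).
\end{itemize}
Theorem~\ref{t:stat} converts the error bounds into guarantees for detection and parameter estimation. All results are analytic, and we have not analysed any data.

\section{Methods and Pipeline}

\subsection{Continuous Gravitational Wave Signals}

We set $c=1$ and $\omega=2\pi f$. At the centre of the constellation, a GW propagating along the unit vector $\vec k$ has the form $\sum_{\mu=1}^4\A^\mu h_\mu(t;\theta)$ \cite{jks,pw}. The $\A^\mu$ are the amplitude parameters. The Doppler parameters $\theta$ are the sky position, the frequency and any frequency derivatives. We only use that the wave is linear in $\A$ and is transverse and traceless (TT) with respect to $\vec k$.

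As in \cite{pw,wpk08}, the data are cut into short segments and Fourier transformed. We call one frequency of one segment a \emph{cell}. In each cell the wave is a complex TT tensor $h$, and its value at a displacement $\vec r$ from the centre is $h\,e^{-i\omega\vec k\cdot\vec r}$. We prove our bounds cell by cell for arbitrary $h$. They therefore hold for any duration, any pattern of missing segments and any phase evolution.

\subsection{LISA Response}

Arm $l$ runs from spacecraft $l+1$ to spacecraft $l+2$, with indices modulo 3. It has length $L_l$ and direction $\vec n_l$, and consists of the points $\vec r_l(s)=\vec r_l(0)+sL_l\vec n_l$ with $\abs s\le\frac12$. All integrals over $s$ cover this range. We write $u_l=\omega L_l$ and $u=\max_l u_l$, and make two assumptions in every cell:
\begin{enumerate}
\item[(a)] $0<u\le\pi/2$;
\item[(b)] the spacecraft lie within $0.01L$ of the vertices of a coplanar equilateral triangle of some side $L$.
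\end{enumerate}
For $2.5\times10^9$\,m arms, (a) covers frequencies up to $30$\,mHz. Assumption (b) admits flexing at the per-cent level.

A bar with response tensor $\vec n_l\otimes\vec n_l$, placed at $\vec r_l(s)$, has the LWL signal
\begin{equation}
 b_l(s)=H_l\,e^{-i\omega\vec k\cdot\vec r_l(s)},\qquad H_l=\vec n_l\cdot h\cdot\vec n_l .
\end{equation}
We write $g_l=b_l(0)$ and $\mu_l=\vec k\cdot\vec n_l$. The GW changes the light travel time along $\pm\vec n_l$ by $\frac12L_l e^{-iu_l/2}y_l^\pm$, where \cite{ew,rrw}
\begin{gather}
 y_l^\pm=\int e^{\pm iu_ls}\,b_l(s)\,ds=g_l\,[\Te(\mu_l)\pm\To(\mu_l)],\label{e:link}\\
 \Te(\mu)=\int\cos(u_ls)\cos(u_l\mu s)\,ds,\qquad
 \To(\mu)=\int\sin(u_ls)\sin(u_l\mu s)\,ds .\notag
\end{gather}
We call \eqref{e:link} the \emph{full response}. It is exact in $u$ and reduces to the rigid adiabatic approximation for equal arms. It treats the geometry as fixed during a segment and omits corrections of the order of the spacecraft velocity, whose size is assessed in \cite{speri}.

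The laser noises $C_1,C_2,C_3$ add $(2/L_l)(e^{-iu_l/2}C_{l+1}-e^{iu_l/2}C_{l+2})$ to $y_l^+$. They add the same expression, with the two lasers exchanged, to $y_l^-$. We denote this contribution by $BC$, with $B$ a $6\times3$ matrix. For any link vector $y\in\mathbb C^6$, define
\begin{equation}
 p_l=\alpha_l\,\frac{y_l^++y_l^-}{2},\quad o_l=\beta_l\,\frac{y_l^+-y_l^-}{2},\qquad
 \alpha_l=\frac{u_l/2}{\sin(u_l/2)},\quad\beta_l=\frac{u_l/2}{\cos(u_l/2)} .
\end{equation}
Both $\alpha_l$ and $\beta_l$ increase with $u_l$, and we write $\alpha,\beta$ for their values at $u$. Laser noise contributes $-2i\omega C_{l+2}$ to $p_l+io_l$ and $-2i\omega C_{l+1}$ to $p_l-io_l$. It therefore cancels in
\begin{equation}
 X_l=(p_{l+1}+io_{l+1})-(p_{l+2}-io_{l+2}).
\end{equation}
These are the unequal-arm Michelson variables $X,Y,Z$, up to sky-independent factors.

For $a\in\mathbb C^3$, let $\hat a_\sigma=3^{-1/2}\sum_le^{2\pi i\sigma l/3}a_l$, and let $Pa$ be $a$ minus its mean. Then $\abs{Pa}^2=\abs{\hat a_{+1}}^2+\abs{\hat a_{-1}}^2$, where $\abs{\,\cdot\,}$ is the Euclidean norm. For $\sigma=\pm1$ one finds $\hat X_\sigma=-i\sigma\sqrt3\,W_\sigma$, with
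\begin{equation}
 W_\sigma(y)=\hat p_\sigma+\sigma\,\hat o_\sigma/\sqrt3 .\label{e:W}
\end{equation}
For equal arms, the pair $W=(W_{+1},W_{-1})$ is a unitary recombination of the usual channels $A$ and $E$ \cite{prince}, up to a common factor.

\subsection{The $\F$-Statistic Method}

The remaining noise is taken to be Gaussian and independent between cells. Let $\Sigma$ be its $6\times6$ spectral matrix in the variables $y$. It may vary from cell to cell and contain arbitrary correlations. Let $\chi$ be an upper bound on the ratio of its largest and smallest eigenvalues. For equal arms with identical test-mass and optical noises, $\chi\le1+4S_{\rm tm}/S_{\rm op}$, which is close to 1 at high frequency.

Eliminating the laser noise \cite{rw,tdiinf} gives a matrix $\Gamma$ and a scalar product,
\begin{equation}
 y^\dagger\Gamma y=\min_C\,(y-BC)^\dagger\Sigma^{-1}(y-BC),\qquad
 (\mathbf x|\mathbf y)=4\re\sum_{\rm segments}\int x^\dagger\Gamma y\,df ,\label{e:prod}
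\end{equation}
with norm $\norm{\,\cdot\,}$. This is the same as using all three TDI variables with their full covariance. A signal $\mathbf s=\A^\mu\mathbf h_\mu(\theta)$, summed over $\mu$, has optimal signal-to-noise ratio (SNR) $\rho=\norm{\mathbf s}$. For data $\mathbf x$ we set $x_\mu=(\mathbf x|\mathbf h_\mu)$ and $\M_{\mu\nu}=(\mathbf h_\mu|\mathbf h_\nu)$. We assume as usual that $\M$ has an inverse $\M^{\mu\nu}$. The amplitude estimator is $\M^{\mu\nu}x_\nu$, and
\begin{equation}
 2\F(\mathbf x;\theta)=x_\mu\M^{\mu\nu}x_\nu=\norm{\Pi(\theta)\,\mathbf x}^2,
\end{equation}
where $\Pi(\theta)$ projects orthogonally onto the span of the four templates.

Primes will denote quantities computed from an approximate response. We call that response \emph{$\epsilon$-accurate} if $\norm{\mathbf s-\mathbf s'}\le\epsilon\norm{\mathbf s}$ for all $\A$ and $\theta$. No parameter is adjusted in this comparison.

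\subsection{Analysis Pipeline}

Let $s_j$ and $w_j$, $j=1,\dots,N$, be the Gauss--Legendre nodes and weights on $[-\frac12,\frac12]$. The \emph{Gauss network} replaces \eqref{e:link} by
\begin{equation}
 y_l'^{\,\pm}=\sum_{j=1}^Nw_j\,e^{\pm iu_ls_j}\,b_l(s_j).\label{e:net}
\end{equation}
Each term is the LWL signal of a bar, with a constant weight and a time shift. The statistic $\F'$ is computed as follows.
\begin{enumerate}
\item Form one data stream per bar,
$z_{lj}=w_j\sum_\pm e^{\mp iu_ls_j}(\Gamma x)_l^\pm$.
This is done once, because $z_{lj}$ does not depend on the template.
\item Correlate each stream with the LWL templates of its bar, and add the $3N$ results. By \eqref{e:prod} and \eqref{e:net} the sum is $x'_\mu$.
\item Evaluate $2\F'=x'_\mu\M'^{\mu\nu}x'_\nu$.
\end{enumerate}
Step 2 is the filtering done by a multi-detector LWL code, with real, frequency-independent antenna patterns. Step 3 differs from such a code, because the data-independent matrix $\M'$ must include the cross terms between bars.

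\section{Results}

\subsection{Size of the TDI Signal}

Bounding the quadrature error in terms of $H=(H_1,H_2,H_3)$ is easy. A relative bound also requires that TDI cannot cancel most of $H$. At low frequency TDI discards the common stretching of the three arms, and a TT wave never produces such a stretching alone. We now make this quantitative at finite frequency.

Take first an equilateral triangle. Let $\vartheta$ be the angle between $\vec k$ and its normal, and $\gamma_l$ the azimuth of $\vec n_l$ measured from the projection of $\vec k$. Then $\mu_l=\sin\vartheta\cos\gamma_l$. In the polarization basis given by the polar and azimuthal directions,
\begin{equation}
 H_l=\xi\,(\cos2\gamma_l-v)+\eta\sin2\gamma_l,\qquad
 v=\frac{\sin^2\vartheta}{1+\cos^2\vartheta}\in[0,1],\label{e:H}
\end{equation}
where $\xi=\frac12(1+\cos^2\vartheta)h_+$ and $\eta=h_\times\cos\vartheta$ are complex. The $\gamma_l$ are spaced by $2\pi/3$. If $n$ is not a multiple of 3, the vector with entries $\xi\cos n\gamma_l+\eta\sin n\gamma_l$ therefore has zero mean and squared norm
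\begin{equation}
 \tfrac32(\abs\xi^2+\abs\eta^2)=\abs{PH}^2 .\label{e:PH}
\end{equation}
Finally, $g_l=H_le^{-i\varphi_l}$ with $\varphi_l=\pm b\sin\vartheta\sin\gamma_l$ and $b=\omega L/(2\sqrt3)$.

\begin{lemma}\label{l:geom}
For an equilateral triangle with $b^2\le0.215$,
\begin{equation}
 \abs{Pg}\ge0.576\abs H,\qquad\abs{PH}\le(1+0.29u)\abs{Pg}.\label{e:geom}
\end{equation}
For any constellation satisfying (a) and (b), $\abs{Pg}\ge0.475\abs H$.
\end{lemma}

\begin{proof}
Put $\nu_l=1+2v\cos2\gamma_l$. Then
\[
 \sum\nu_lH_l=0,\qquad\sum\nu_l=3,\qquad\abs\nu^2=3+6v^2,\qquad
 \sum\nu_l\sin^2\gamma_l=\tfrac32(1-v).
\]
The first identity reads $\sum\nu_le^{i\varphi_l}g_l=0$. It confines $g$ to a plane, and the angle between that plane and $(1,1,1)$ gives
\[
 \abs{Pg}\ge\frac{\abs{\sum\nu_le^{i\varphi_l}}}{\sqrt3\abs\nu}\,\abs g .
\]
A negative $\nu_l$ requires $\cos2\gamma_l<-\frac12$, which holds for at most one $l$, and always $\nu_l\ge-1$. The Taylor bounds on the cosine thus give
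\[
 \sum\nu_l\cos\varphi_l\ge3-\tfrac34b^2(1-v)-\tfrac1{24}b^4\ge2.998-0.162(1-v).
\]
By convexity, $\sqrt3\abs\nu=3\sqrt{1+2v^2}\le5.197-2.196(1-v)$. The ratio of these two bounds is smallest at $v=1$, where it exceeds $0.576$. Since $\abs g=\abs H$, the first inequality follows.

Let $\bar g$ be the mean of $g$. The first inequality gives $\sqrt3\abs{\bar g}\le1.42\abs{Pg}$. From $H_l=e^{i\varphi_l}[(Pg)_l+\bar g]$ and $\abs{Pe^{i\varphi}}\le\abs\varphi\le b\sqrt{3/2}$ we obtain
\[
 \abs{PH}\le\abs{Pg}+\abs{\bar g}\,b\sqrt{3/2}\le(1+0.29u)\abs{Pg}.
\]

In the general case, let $H^\circ$ and $g^\circ$ belong to the equilateral triangle in (b), for the same wave. Since $L_l\ge0.98L$, we have $\omega L\le1.61$ and $b^2\le0.215$. Each arm is rotated from its reference direction by an angle whose sine is at most $0.02$. Equations \eqref{e:H} and \eqref{e:PH} then give
\[
 \abs{H-H^\circ}\le0.04\sqrt3\,(\abs\xi^2+\abs\eta^2)^{1/2}\le0.0566\abs{H^\circ}.
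\]
Each midpoint moves by at most $0.01L$, which changes its phase by at most $0.0161$. Hence $\abs{g-g^\circ}\le0.073\abs{H^\circ}$, and
$\abs{Pg}\ge0.503\abs{H^\circ}\ge0.475\abs H$.
\end{proof}

\begin{lemma}\label{l:signal}
Under (a) and (b), the full response satisfies $\min_C\abs{y-BC}\ge\abs H/K(u)$, where
\begin{equation}
 K(u)=\frac{\sqrt{\alpha^2+\beta^2/3}}{\sqrt2\,\kappa},\qquad
 \kappa=0.475-(0.031\alpha+0.049\beta)\,u^2 .
\end{equation}
The function $K$ increases from $1.49$ at $u=0$ to less than $3.55$ at $u=\pi/2$.
\end{lemma}

\begin{proof}
From \eqref{e:link} and $\int s^2ds=\frac1{12}$,
\begin{equation}
 \alpha_l\Te(0)=1,\qquad0\le\Te(0)-\Te(\mu)\le u^2/24,\qquad
 \abs{\To(\mu)}\le u^2\abs\mu/12 .\label{e:Tbounds}
\end{equation}
So $p_l$ is $g_l$ times a factor in $[1-2\delta,1]$, with $\delta=\alpha u^2/48$, and $\abs o\le\beta u^2\abs H/12$. By \eqref{e:W} and Lemma~\ref{l:geom},
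\[
 \abs{W(y)}\ge\abs{Pp}-\frac{\abs o}{\sqrt3}
 \ge\Big[0.475(1-\delta)-\delta-\frac{\beta u^2}{12\sqrt3}\Big]\abs H\ge\kappa\abs H .
\]
For any $z\in\mathbb C^6$, the Cauchy--Schwarz inequality gives
\[
 \abs{W(z)}\le\alpha\abs{\frac{z^++z^-}2}+\frac\beta{\sqrt3}\abs{\frac{z^+-z^-}2}
 \le\sqrt{\alpha^2+\beta^2/3}\;\frac{\abs z}{\sqrt2}.
\]
Apply this to $z=y-BC$, for which $W(z)=W(y)$.
\end{proof}

\subsection{Accuracy of the Gauss Network}

\begin{theorem}\label{t:gauss}
Under (a) and (b), the Gauss network with $N$ bars per arm is $\epsilon_N$-accurate, where
\begin{equation}
 \epsilon_N=\sqrt\chi\,K(u)\,c_N(2u)^{2N}\le5.6\sqrt\chi\;\frac{(u/2)^{2N}}{(2N)!},\qquad
 c_N=\frac{(N!)^4}{(2N+1)\,[(2N)!]^3}.\label{e:main}
\end{equation}
Here $u$ is the largest value among the cells analysed.
\end{theorem}

\begin{proof}
On an interval of unit length, the error of the $N$-point Gauss rule for a smooth real function is $c_N$ times a value of its $2N$th derivative \cite{dr}. For a complex function, multiply by the constant phase that makes the error real, and take real parts. The error is then at most $c_N$ times the largest modulus of that derivative. The integrand in \eqref{e:link} is $g_le^{\pm iu_l(1\mp\mu_l)s}$, so
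\[
 \abs{y_l^\pm-y_l'^{\,\pm}}\le c_N\,[u(1\mp\mu_l)]^{2N}\abs{H_l}.
\]
Since $(1-\mu)^{4N}+(1+\mu)^{4N}\le2^{4N}$ for $\abs\mu\le1$, we get $\abs{y-y'}\le c_N(2u)^{2N}\abs H$.

Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $\Sigma$. By \eqref{e:prod} and Lemma~\ref{l:signal},
\[
 (y-y')^\dagger\Gamma(y-y')\le\frac{c_N^2(2u)^{4N}\abs H^2}{\lambda_{\min}},\qquad
 y^\dagger\Gamma y\ge\frac{\abs H^2}{K^2\lambda_{\max}} .
\]
The first quantity is thus at most $\epsilon_N^2$ times the second in every cell, and we sum over cells. The last inequality in \eqref{e:main} follows from $K<3.55$ and Wallis's bound $\binom{2N}N^2\ge16^N/[\pi(N+\frac12)]$.
\end{proof}

\subsection{Three Bars at the Arm Midpoints}

The analysis in \cite{pw} used two independent TDI channels. For two channels, one bar per arm does much better than \eqref{e:main} suggests. In this subsection the arms are equal, and $A$ and $E$ have independent noises with equal spectra. The squared norm is then a weighted sum of $\abs W^2$ over cells. We use the model
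\begin{equation}
 W'_\sigma=\alpha\,\Te(\tfrac12)\,\hat g_\sigma,\qquad
 \Te(\tfrac12)=\tfrac12\big[\sinc(u/4)+\sinc(3u/4)\big],\label{e:three}
\end{equation}
with $\sinc z=\sin z/z$. In the pipeline this means that the bar at the midpoint of arm $l$ is fed the stream $X_{l+2}-X_{l+1}$, with a scalar weight.

\begin{theorem}\label{t:three}
For $u\le\pi/2$, the model \eqref{e:three} is $\epsilon$-accurate with $\epsilon=\epsilon_0/(1-\epsilon_0)$, where
\begin{equation}
 \epsilon_0=\frac{u^2}{48}\;\frac{[1+2\tan(u/2)]\,(1+0.29u)}{\Te(\frac12)} .
\end{equation}
No other scalar calibration of the three bars lowers the leading coefficient $1/48$ for all waves in a cell.
\end{theorem}

\begin{proof}
Products of vectors are taken entrywise. We first show that
\begin{equation}
 \abs{(\mu^2-\tfrac14)H}\le\tfrac12\abs{PH},\qquad
 \abs{\mu H}\le\tfrac{\sqrt3}2\abs{PH}.\label{e:mu}
\end{equation}
Put $q=\frac12\sin^2\vartheta$ and $t=q(1-v)$. Then $v=q/(1-q)$, $0\le t\le q\le\frac12$ and $\mu^2=q(1+\cos2\gamma)$. Multiplying out \eqref{e:H} gives
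\[
 (\mu^2-\tfrac14)H=\tfrac34t\xi
 +\big[(t-\tfrac14)\xi\cos2\gamma+(q-\tfrac14)\eta\sin2\gamma\big]
 +\tfrac q2\big[\xi\cos4\gamma+\eta\sin4\gamma\big].
\]
By \eqref{e:PH}, the last two terms have zero mean and together have norm at most $\frac14(1+2q)\abs{PH}$. The first term is constant, with squared norm at most $\frac98t^2\abs{PH}^2$. Using $q^2(1-2q)\le\frac1{27}$ and $1-q\ge\frac12$,
\[
 \frac98t^2=\frac98\,\frac{q^2(1-2q)^2}{(1-q)^2}\le\frac{1-2q}6
 \le\frac{(1-2q)(3+2q)}{16}=\frac14-\frac{(1+2q)^2}{16}.
\]
This proves the first inequality in \eqref{e:mu}. For the second,
\[
 \mu H=\sin\vartheta\,\big[(\tfrac12-v)\xi\cos\gamma+\tfrac12\eta\sin\gamma
 +\tfrac12(\xi\cos3\gamma+\eta\sin3\gamma)\big].
\]
The last term does not depend on $l$. Hence $\abs{\mu H}^2\le(\frac38+\frac34)(\abs\xi^2+\abs\eta^2)=\frac34\abs{PH}^2$.

The inequality $\abs{\cos a-\cos a'}\le\frac12\abs{a^2-a'^2}$ gives $\abs{\Te(\mu)-\Te(\frac12)}\le u^2\abs{\mu^2-\frac14}/24$. Combining this with \eqref{e:W}, \eqref{e:Tbounds} and \eqref{e:mu},
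\[
 \abs{W-W'}\le\frac{\alpha u^2}{24}\abs{(\mu^2-\tfrac14)H}+\frac{\beta u^2}{12\sqrt3}\abs{\mu H}
 \le\frac{u^2}{48}(\alpha+2\beta)\abs{PH}.
\]
Now $\abs{W'}=\alpha\Te(\frac12)\abs{Pg}$ and $\beta/\alpha=\tan(u/2)$. So \eqref{e:geom} gives $\abs{W-W'}\le\epsilon_0\abs{W'}$, and therefore $\abs{W-W'}\le\epsilon\abs W$. Since $\epsilon_0$ increases with $u$, we may sum over cells.

For the last statement, take $W'_\sigma=\lambda\hat g_\sigma$ with any $\lambda(u)$. The error consists of the Fourier components of
\[
 (1-\lambda)Pg-\tfrac1{24}u^2P(\mu^2H)+O(u^3)\abs H .
\]
Let $\gamma_1=\pi/2$ and $\vartheta\to\pi/2$, so that $\mu^2\to(0,\frac34,\frac34)$. The two linear polarizations give $H\propto(4,1,1)$ and $H\propto(0,1,-1)$. For these, $P(\mu^2H)$ equals $-\frac14PH$ and $\frac34PH$ respectively. To leading order the relative errors are $\abs{1-\lambda+u^2/96}$ and $\abs{1-\lambda-u^2/32}$, and one of them is at least $u^2/48$.
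\end{proof}

Table~\ref{tab} evaluates the bounds of Theorems~\ref{t:gauss} and~\ref{t:three}.

\begin{table}[htbp]
\centering
\caption{Upper bounds on the relative template error, over all sources and all frequencies up to the given $u$. The two frequency columns are for arms of $2.5\times10^9$\,m (LISA) and $5\times10^9$\,m (MLDC). The three-bar column is Theorem~\ref{t:three}. The last two columns are Theorem~\ref{t:gauss}, and are to be multiplied by $\sqrt\chi$.}
\label{tab}
\medskip
\begin{tabular}{cccccc}
\hline
$u$ & $f_{\rm LISA}$/mHz & $f_{\rm MLDC}$/mHz & 3 bars & 6 bars & 9 bars\\
\hline
$0.16$ & $3.1$ & $1.5$ & $6.5\times10^{-4}$ & $3.7\times10^{-6}$ & $8.0\times10^{-10}$\\
$0.53$ & $10.1$ & $5.1$ & $1.1\times10^{-2}$ & $4.6\times10^{-4}$ & $1.2\times10^{-6}$\\
$1.12$ & $21.4$ & $10.7$ & $9.1\times10^{-2}$ & $1.2\times10^{-2}$ & $1.3\times10^{-4}$\\
$\pi/2$ & $30.0$ & $15.0$ & $0.35$ & $8.0\times10^{-2}$ & $1.7\times10^{-3}$\\
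\hline
\end{tabular}
\end{table}

\subsection{Detection and Parameter Recovery}

The arguments in this subsection are standard geometry of matched filtering; part (v) is a form of the accuracy criterion of \cite{lob}. They apply to either of the two scalar products above. As in \cite{wpk10}, we measure Doppler errors by a mismatch. We use the mismatch of the \emph{full} response,
$m(\theta)=1-\F(\mathbf s;\theta)/\F(\mathbf s;\theta_{\rm s})$, where $\theta_{\rm s}$ are the true parameters.

\begin{theorem}\label{t:stat}
Let the approximate response be $\epsilon$-accurate with $\epsilon<1$, and let the data contain a signal $\mathbf s$ of SNR $\rho$.
\begin{enumerate}
\item[(i)] \emph{Detection.} In noise alone, $2\F'$ is chi-squared distributed with four degrees of freedom. The signal gives it a non-centrality of at least $(1-\epsilon^2)\rho^2$ at $\theta_{\rm s}$.
\item[(ii)] \emph{Template bank.} For a bank of $n$ Doppler points, with probability at least $1-\delta$, every point satisfies
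\[
 \big|\sqrt{2\F'}-\sqrt{2\F}\big|\le\epsilon\,\big(\rho+\sqrt8+\sqrt{2\ln(n/\delta)}\big).
\]
\item[(iii)] \emph{Doppler parameters.} Without noise, every global maximum $\theta$ of $\F'$ has $m(\theta)\le4\epsilon^2$.
\item[(iv)] \emph{Amplitude parameters.} At $\theta_{\rm s}$, the bias of $\M'^{\mu\nu}x'_\nu$ has norm at most $\epsilon\rho$ in the metric $\M'$. Its covariance is $\M'^{-1}$, and $(1-\epsilon)^2\M\le\M'\le(1+\epsilon)^2\M$.
\item[(v)] \emph{Joint estimation.} A confidence region for all the parameters, constructed under the approximate model, loses at most $\epsilon\rho/\sqrt{2\pi}$ of its coverage probability under the full response.
\end{enumerate}
\end{theorem}

\begin{proof}
The definition of accuracy gives the bounds on $\M'$, so both template spaces are four-dimensional. Each unit vector in the first is within $\epsilon$ of the second. For subspaces of equal dimension, the largest such distance equals the norm of the difference of the projectors \cite{gvl}. Hence $\norm{\Pi(\theta)-\Pi'(\theta)}\le\epsilon$ for all $\theta$.

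Part (i) holds because $\Pi'$ is an orthogonal projector of rank four and $\norm{(1-\Pi')\mathbf s}\le\epsilon\rho$ at $\theta_{\rm s}$.

For (ii), let $\Pi''$ project onto the sum of the two spaces, which has dimension at most 8. The left-hand side is at most $\norm{(\Pi-\Pi')\mathbf x}\le\epsilon\norm{\Pi''\mathbf x}$. By Gaussian concentration, the projected noise has norm greater than $\sqrt8+a$ with probability at most $e^{-a^2/2}$. A union bound over the bank gives the claim.

For (iii), a global maximum satisfies $\norm{(1-\Pi'(\theta))\mathbf s}\le\norm{(1-\Pi'(\theta_{\rm s}))\mathbf s}\le\epsilon\rho$. Therefore $\rho\sqrt{m(\theta)}=\norm{(1-\Pi(\theta))\mathbf s}\le2\epsilon\rho$.

For (iv), the bias $\Delta\A$ obeys $\Delta\A^\mu\mathbf h'_\mu=\Pi'(\mathbf s-\mathbf s')$, whose norm is at most $\epsilon\rho$. The covariance of $x'_\mu$ is $\M'_{\mu\nu}$.

For (v), the two Gaussian distributions of the data have the same covariance. Their total variation distance is therefore at most $\norm{\mathbf s-\mathbf s'}/\sqrt{2\pi}$.
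\end{proof}

For LISA below $10$\,mHz, three bars thus lose less than $1.2\times10^{-4}$ of the two-channel squared SNR, and bias the amplitude vector by less than $1.1\%$ of $\rho$.

The worst isolated binary in \cite{pw}, Challenge 1.1.1c, had $u\approx1.11$ and $\rho<155$. Its amplitude error was $\abs{\Delta\A}/2=108.7$, on a scale where noise contributes about 1. Much of that error is the calibration effect identified in \cite{wpk08,wpk10}. For \emph{any} source of this frequency and SNR, the total systematic error at the true Doppler parameters is below $0.93\sqrt\chi$ with six bars, and below $0.011\sqrt\chi$ with nine. In the MLDC band from 10 to 15\,mHz, where the recalibrated LWL search found half as many sources \cite{wpk10}, nine bars lose less than $3\times10^{-6}\chi$ of the squared SNR.

\subsection{Minimal Number of Sites}

We now ask whether fewer detectors could do as well. We take an equilateral constellation and allow a general network with $J$ sites,
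\begin{equation}
 W'_\sigma=\sum_{j=1}^J(D_{\sigma j}:h)\,e^{-i\omega\vec k\cdot\vec r_j},\qquad\sigma=\pm1 .
\end{equation}
The complex tensors $D_{\sigma j}$ and the positions $\vec r_j\in\mathbb R^3$ are arbitrary. They may depend on frequency, but not on the source. This class contains the models of \cite{pw} and the recalibrated LWL of \cite{wpk08}, which have $J=1$. Let $e(u)$ be the supremum of $\abs{W-W'}$ over all $\vec k$ and all TT tensors $h$ of unit norm. The Gauss network has $J=3N$ and $e(u)=O(u^{2N})$.

\begin{theorem}\label{t:lower}
(i) If the sites are collinear, and in particular if $J\le2$, then $\liminf_{u\to0}e(u)/u>0$.

(ii) If the $D_{\sigma j}$ and $\vec r_j/L$ stay bounded as $u\to0$, and $e(u)=O(u^d)$ for an integer $d$, then $J\ge2d/3$.
\end{theorem}

\begin{proof}
We set $L=1$.

(i) Suppose that $e(u)/u\to0$ along a sequence. Pass to a subsequence on which the great circles perpendicular to the lines of sites converge. Take directions $\vec k$ on these circles that tend to a chosen point $\vec k_0$ of the limit circle. All sites have the same $\vec k\cdot\vec r_j$, so
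$W'(-\vec k,h)=\Lambda W'(\vec k,h)$, with a phase factor $\Lambda$ independent of $h$ and $\sigma$.

Let $\Phi$ be the diagonal matrix with entries $\vec k\cdot\vec r_l(0)$. The full response $W(\pm\vec k,h)$ consists of the Fourier components of $P(1\mp iu\Phi)H+O(u^2)$. Hence
\[
 (1-\Lambda)PH+iu(1+\Lambda)P\Phi H=o(u).
\]
For the $+$ polarization, $\abs{PH}$ is bounded below by \eqref{e:PH}, so $\Lambda=1+O(u)$. Dividing by $u$ and passing to a further subsequence, we find a constant $c_0$ with $P(\Phi-c_0)H=0$ for all $h$ at $\vec k_0$. In other words, $(\Phi_l-c_0)H_l$ does not depend on $l$.

If the limit circle is not the detector plane, choose $\vec k_0$ neither in that plane nor normal to it. By \eqref{e:H}, $H$ then ranges over a two-dimensional space, and no $H_l$ vanishes identically. The diagonal matrix $\Phi-c_0$ maps this space into a line, so one of its entries is zero. The common value of $(\Phi_l-c_0)H_l$ is then zero for every $h$, which forces all three entries to vanish. So the three midpoints have the same projection on $\vec k_0$, and $\vec k_0$ is normal to the plane, contrary to its choice.

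If the limit circle is the detector plane, choose $\vec k_0=\vec n_1$ and the $+$ polarization. Then $H_1=0$ and $H_2=H_3\ne0$, so $\Phi_2=\Phi_3$. But these two numbers differ by $\frac12$.

(ii) Take an orthonormal basis with $\vec e_1=\vec n_1$ and $\vec e_3$ normal to the plane, and put $\vec\zeta=\vec e_1+i\vec e_3$. Consider the waves
\[
 \vec k=\operatorname{Im}(\vec\zeta e^{i\vartheta}),\qquad
 h=\vec a\otimes\vec a-\vec e_2\otimes\vec e_2,\qquad\vec a=\re(\vec\zeta e^{i\vartheta}),
 \qquad0\le\vartheta<2\pi .
\]
The term of order $n$ in the Taylor series of $(D:h)e^{-iu\vec k\cdot\vec r}$ is a trigonometric polynomial in $\vartheta$ of degree at most $n+2$. The coefficient of $e^{i(n+2)\vartheta}$ in the whole series is therefore
\[
 \frac{(-u/2)^n}{4\,n!}\,(D:\vec\zeta\otimes\vec\zeta)\,(\vec\zeta\cdot\vec r)^n+O(u^{n+1}).
\]
By \eqref{e:link} and \eqref{e:W}, the full response is an integral of such terms along the arms, with weights tending to $3^{-1/2}e^{2\pi i\sigma l/3}$.

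Compare these coefficients for $n<d$, divide by $u^n$, and let $u\to0$ along a subsequence on which the tensors and sites converge. Write $z_j$ for the limits of $\vec\zeta\cdot\vec r_j$. Combining the two channels, we find for every $\lambda\in\mathbb C^3$ with $\sum\lambda_l=0$ some weights $d_j$ such that
\[
 \sum_jd_j\,z_j^n=\sum_l\lambda_l\,(\vec e_1\cdot\vec n_l)^2\int\big(\vec e_1\cdot\vec r_l(s)\big)^n\,ds,
 \qquad0\le n<d .
\]
Arm 1 projects onto $[-\frac12,\frac12]$, and arms 2 and 3 project onto its two halves. The right-hand side is thus the integral of $z^n$ against a density equal to $\lambda_1+\lambda_2/2$ on one half and $\lambda_1+\lambda_3/2$ on the other. The choices $\lambda=(1,-2,1)$ and $\lambda=(1,1,-2)$ isolate the two halves. So the same $J$ nodes give a quadrature rule on each half that is exact for degrees below $d$.

We finish with the classical zero count for such simultaneous rules \cite{ns}. We may assume $d>J$. The polynomial $Q(z)=\prod_j(z-z_j)$ vanishes at the nodes, so on each half it is orthogonal to all polynomials of degree below $d-J$. The same holds for $\re Q$, which on the real axis is a monic real polynomial of degree $J$. It therefore changes sign at least $d-J$ times inside each half, and $J\ge2(d-J)$.
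\end{proof}

Three sites are thus both necessary and sufficient for second-order accuracy. At order $2N$, the Gauss network uses at most $9/4$ times the smallest possible number.

\section{Conclusions}

The amplitude errors found with the LWL $\F$-statistic in \cite{pw} can be removed without a frequency-dependent detector tensor. After calibration, the leading error comes from placing all three arms at one point. No choice of tensors at one or two sites removes this first-order template error, whereas three bars at the arm midpoints do. More bars reduce the remainder factorially, uniformly over sources. A single search with LWL filters can therefore deliver detection, Doppler parameters and amplitude parameters to any prescribed accuracy within the model \eqref{e:link}.

The network converges to the full response and does not improve on it. Its smallest error bounds in Table~\ref{tab} lie below the velocity corrections that \eqref{e:link} omits. Our Doppler guarantee is stated as a mismatch, so it leaves any degeneracy of the full $\F$-statistic in place, and we have not addressed source confusion.

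Two questions remain open. We have not closed the gap between $4N/3$ and $3N$ sites for $N\ge2$. We have also not extended the relative bound beyond $f=c/4L$. The quadrature estimate holds at every frequency, so such an extension needs only a new lower bound on the signal in place of Lemma~\ref{l:signal}.

\end{document}
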